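# A Short Proof for Drawing Graphs with a Prescribed Outer Face and Polynomial Area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chambers, Eppstein, Goodrich and Löffler proved that an $n$-vertex plane graph can be drawn with straight edges in a prescribed convex polygon with resolution $\Omega(d/n^3)$, where $d$ is the smallest altitude of a triangle formed by corners of the polygon. Outer vertices may be assigned to the sides of the polygon, as long as this forces no edges to overlap. We give a short, self-contained proof of their theorem. It yields resolution $\Omega(d/n)$, which is optimal.

## 1 Introduction

Suppose that we are given a plane graph and a convex polygon that is to represent its outer face. This paper is about filling in the rest of the graph with straight edges, so that no vertex comes close to another vertex or to a non-incident edge.

### 1.1 Related Prior Work

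Tutte's method [10] accepts a prescribed convex outer face, but it can place vertices exponentially close together. The methods of de Fraysseix, Pach and Pollack [7] and of Schnyder [9] use a grid of linear side length, but they choose the outer face themselves. The *shift method* of [7] can also keep vertices a constant distance away from non-incident edges. Chrobak, Goodrich and Tamassia [4] announced a result of this kind, and Bekos et al. [1] gave a proof.

Duncan, Goodrich and Kobourov [6], who were drawing graphs of higher genus, asked whether a prescribed outer face and polynomial area can be had together. Chambers et al. [3] showed that they can, and theirs is the only earlier proof we know. It uses a lemma of [6] to find a strip of faces, called a river, that crosses the graph. The river is enlarged to absorb chords, and the polygon is cut in proportion to the sizes of the remaining parts. After a recursion, the absorbed subgraphs are drawn by the shift method and flattened until they block no edge.

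### 1.2 Our Results

We prove the main theorem of [3] (Theorem 1 of the arXiv version) with $\Omega(d/n)$ in place of $\Omega(d/n^3)$. Our decomposition comes from one extremal choice: a cycle through the corners that encloses as few faces as possible. No rivers, proportional cuts or visibility arguments are needed. The only geometric task is to bound the width of one triangle at a time, and no earlier drawing theorem is assumed.

We take from [3] the notion of potential resolution and the idea of laying flat shift-method drawings along straight sides. Lemmas 3 and 5 are a version of the canonical ordering and shift method of [7], started from a path instead of an edge (compare [1, 2]). Lemma 1 combines a standard degree argument [8] with the fact that resolution is attained within a face [5, Lemma 4]. We include proofs of all of these. What is new is the choice of the cycle and the way it is placed, in Lemmas 2, 4 and 6.

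## 2 Preliminaries

All graphs are simple. A plane graph is *triangulated* if its outer face is bounded by a cycle and its other faces are triangles. From now on, *face* means bounded face, and the vertices of a face are listed counterclockwise in the given embedding.

### 2.1 Resolution

The *resolution* of a straight-line drawing is the least distance from a vertex to another vertex or to a non-incident edge. We control it through the signed *width* of triangles,
$$
\operatorname{wd}(p,q,r)=\frac{[p,q,r]}{\operatorname{diam}\{p,q,r\}},\qquad\text{where } [p,q,r]=\det(q-p,\;r-p).
$$
For a counterclockwise triangle this is the smallest altitude. It is also the least distance from a vertex to the opposite segment, and the width of the narrowest strip containing the triangle.

The *potential resolution* of a convex polygon is the resolution of the complete graph on its corners. Equivalently, it is the least width of a counterclockwise triple of corners.

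**Observation 1.** *Let $\operatorname{wd}(p,q,r)\ge\delta>0$.*

- *(a) Moving one of the points a distance $t<\delta$ leaves width at least $\delta-t$.*
- *(b) Replacing $pq$ by a subsegment with the same direction and $\lambda$ times the length leaves width at least $\lambda\delta$.*
- *(c) If also $\operatorname{wd}(p',q,r)\ge\delta$, then replacing $p$ by any point of the segment $pp'$ leaves width at least $\delta$.*

*Proof.* In (a), a strip containing the moved triangle contains the original one once it is widened by $t$. This holds throughout the motion, so the triangle never degenerates and keeps its orientation. In (b), the determinant is multiplied by $\lambda$ and the diameter does not grow. Part (c) holds because $[p,q,r]-\delta\operatorname{diam}\{p,q,r\}$ is concave in $p$. ∎

The next lemma lets us check a drawing face by face.

**Lemma 1.** *Place the vertices of a triangulated graph so that its outer cycle traces the boundary of a convex polygon $P$ once counterclockwise, and every face has width at least $\rho>0$. Then the straight-line drawing is planar, its inner vertices lie in the interior of $P$, and its resolution is at least $\rho$.*

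*Proof.* Take a point that lies on no edge, and add up the winding numbers of the faces around it. All faces are drawn counterclockwise, so the sum counts the faces that cover the point. Inner edges cancel, so the sum is $1$ inside $P$ and $0$ outside. Hence the faces cover exactly $P$ and have disjoint interiors.

The faces at a vertex $v$ follow one another counterclockwise, either all the way around $v$ or from one outer edge to the other. Each contains a circular sector of radius $\rho$ at $v$. So inner vertices are interior to $P$, and the faces at $v$ cover all points of $P$ within distance $\rho$ of $v$. Every other face therefore has distance at least $\rho$ from $v$.

An edge not incident to $v$ either belongs to one of those other faces or is opposite $v$ in a face. In both cases it has distance at least $\rho$ from $v$, and every other vertex lies on such an edge. Finally, two edges cannot cross, because faces incident to them would overlap. ∎

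### 2.2 Middle Thirds

Using the middle thirds of the sides in addition to the corners costs only a constant factor in width.

**Lemma 2.** *Let $P$ be a convex polygon of potential resolution $d$. Let $p,q,r$ be non-collinear points in counterclockwise order, each a corner of $P$ or a point in the middle third of a side, with no two in the same middle third. Then $\operatorname{wd}(p,q,r)\ge d/9$.*

*Proof.* By symmetry, it suffices to show that $q$ has distance at least $d/9$ from the segment $pr$. We choose two points $q',q''$ on the boundary of $P$.

- If $q$ is a corner, take the trisection point nearest $q$ on each of its two sides.
- Otherwise $q$ is in the middle third of a side $ab$. By non-collinearity, one end of this side, say $a$, is neither $p$ nor $r$. Take $b$, and the trisection point nearest $a$ on the other side at $a$.

The open boundary arc from $q'$ through $q$ to $q''$ contains neither $p$ nor $r$, so the line $q'q''$ weakly separates $q$ from the segment $pr$. The triangle on $q',q,q''$ arises from three consecutive corners by two applications of Observation 1(b) with $\lambda\ge1/3$. Thus $q$ has distance at least $d/9$ from that line. ∎

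### 2.3 Bands

A *band* is a plane graph made of two paths from a vertex $a$ to a vertex $b$, together with triangular faces that fill the region between them. We call the paths the *base* $S$ and the *top* $T$, and picture them running from left to right with $T$ on or above $S$. They may share vertices and edges, and may even coincide. We require that no edge join two nonconsecutive vertices of $S$.

**Lemma 3.** *If $H$ is a band with $T\ne S$, then some vertex $v$ of $T$ is not on $S$ and has exactly two neighbors on $T$.*

*Proof.* Suppose that some edge joins nonconsecutive vertices of $T$. Choose one whose ends are closest along $T$, and let $v$ lie between them. This edge cuts $v$ off from the base and from the part of $T$ beyond its ends. By minimality, $v$ has just two neighbors on $T$.

If there is no such edge, any vertex of $T$ outside $S$ will do. There is one, because $S$ is the only path from $a$ to $b$ that uses only vertices of $S$. ∎

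The neighbors of this vertex $v$ form a path $w_0,\dots,w_h$, with $h\ge1$, that meets $T$ only at its ends. So $H-v$ is a band with the same base, whose top has this path in place of $w_0vw_h$.

## 3 Drawing a Graph with a Given Boundary

### 3.1 The Problem

A *problem* consists of a plane graph $G$ whose outer face is bounded by a cycle $B$, a convex polygon $P$ with $k$ corners, and a map $f$ that sends $k$ vertices of $B$ to the corners of $P$ in cyclic order. We may take both orders to be counterclockwise, and we identify these $k$ vertices with the corners. They divide $B$ into $k$ *boundary paths*, one for each side of $P$.

A planar straight-line drawing *respects* $f$ if it extends $f$, runs each boundary path along its side, and has all remaining vertices in the interior of $P$. No such drawing exists if an edge joins two nonconsecutive vertices of one boundary path. As in [3], we exclude this case and call the other problems *valid*.

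We write $s$ for the number of edges of $G$ and $d$ for the potential resolution of $P$. Like [3], we work with triangulated $G$. The proof of Theorem 1 removes this assumption.

### 3.2 The Main Idea

We push $B$ inward as far as it will go while it remains pinned at the corners. The faces it passes over form bands, which we draw flat along the sides of $P$. Each edge on top of a band then lies in a triangle that reaches across the polygon. What remains are problems in which every outer vertex is a corner. We call such problems *plain*.

In a plain problem we push only one side, chosen arbitrarily. In any other problem we push all sides. The sides that are pushed, and their bands and tops, are called *active*. Pushing all sides costs the factor $9$ of Lemma 2, but this happens at most once. Pushing one side costs only the height of its band, which is at most the number of edges in that band.

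### 3.3 Splitting a Problem

Among the cycles of $G$ that contain all corners and all edges on inactive sides, let $C$ be one that encloses the fewest faces. Such cycles exist, since $B$ is one.

If a new vertex in the outer face is joined to all corners, then these spokes and $C$ form a subdivided wheel. So $C$ visits the corners in the same order as $B$, and each sector of the wheel contains one boundary path. That path is the base of a band, by validity, and the corresponding part of $C$ is its top. These $k$ bands are edge-disjoint and contain all faces outside $C$. An inactive band is a single edge.

Call a face *spanning* if it lies inside $C$ and has an edge on an active top.

**Lemma 4.**

- *(a) If $uvr$ is a spanning face with $uv$ an edge of an active top $T$, then $r$ is on $C$ but not on $T$.*
- *(b) The other faces inside $C$ can be partitioned into pieces. Each piece is the interior of a cycle whose vertices lie on $C$, in the same cyclic order, with at most one on each active top.*

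*Proof.* By a chord we mean an edge inside $C$ with both ends on $C$. No chord has both ends on the same top, since shortcutting along it would give a cycle that encloses fewer faces.

In (a), if $r$ were not on $C$, we could enclose fewer faces by replacing $uv$ with $urv$. If $r$ were on $T$, then $ur$ or $vr$ would be a chord with both ends on $T$.

For (b), cut the interior of $C$ along all chords. Each region is bounded by a cycle that follows the cyclic order of $C$. By (a), every spanning face is a region by itself. The other regions are the pieces. If a piece had two vertices on an active top $T$, it would have two that are consecutive on its own boundary. The edge between them would be an edge of $T$ or a chord with both ends on $T$, and both are excluded. ∎

### 3.4 Drawing a Band

Once vertices have been given heights $y(v)$, we define the *demand* of an edge by
$$\ell(uv)=|y(u)-y(v)|+2 .$$
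The demand of a path is the sum of the demands of its edges.

**Lemma 5.** *The vertices of a band with $m$ edges can be given heights $y\ge0$, equal to $0$ on the base, such that:*

- *(a) The top has demand at most $2m$. In particular, its vertices have height at most $m$.*
- *(b) Every choice of $x$-coordinates on the top that increases by at least $\ell(e)$ along each edge $e$ extends to the band, so that $x$ increases along the base and every face has width at least $1$.*

*Proof.* The height bound follows from the demand bound, because the top starts and ends at height $0$. For the rest we use induction on $m$. If the top equals the base, there is nothing to prove. Otherwise take $v$ and $w_0,\dots,w_h$ from Lemma 3, and take the heights of the band without $v$ from the induction hypothesis.

*The height of $v$.* Lay out points $w_0^*,\dots,w_h^*$ from left to right, at heights $y(w_j)$ and with horizontal gaps exactly $\ell(w_jw_{j+1})$. By the definition of demand,
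$$w_{j+1}^*-w_j^*=\alpha_j(1,1)+\beta_j(1,-1)\qquad\text{with }\alpha_j,\beta_j\ge1 .$$
Let $v^*$ be the point where the line of slope $1$ through $w_0^*$ meets the line of slope $-1$ through $w_h^*$, and let $y(v)$ be its height. Then
$$v^*-w_j^*=\sigma_j(1,1)-\tau_j(1,-1),\qquad\text{where }\sigma_j=\sum_{i\ge j}\alpha_i,\quad \tau_j=\sum_{i<j}\beta_i .$$
In particular, $y(v)-y(w_j)=\sigma_j+\tau_j\ge1$ for all $j$. The path $w_0\dots w_h$ has demand $\sigma_0+\tau_h$, and the path $w_0vw_h$ has demand $\sigma_0+\tau_h+4$. Since $v$ brings at least two new edges, (a) follows.

*The new faces.* The triangle $w_j^*w_{j+1}^*v^*$ lies in a rectangle with side lengths $\sqrt2\,\sigma_j$ and $\sqrt2\,(\tau_j+\beta_j)$. As $\alpha_j,\beta_j,\sigma_j\ge1$, we get
$$[w_j^*,w_{j+1}^*,v^*]=2(\beta_j\sigma_j+\alpha_j\tau_j)\ \ge\ 2\max(\sigma_j,\ \tau_j+\beta_j)\ \ge\ \operatorname{diam}\{w_j^*,w_{j+1}^*,v^*\}.$$
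So each of these triangles has width at least $1$. This remains true if $w_0^*$ moves left or $w_h^*$ moves right. Indeed, a move of length $t$ adds at most $t$ to the diameter of the affected triangle. It adds $t\,(y(v)-y(w))\ge t$ to the determinant, where $w$ is the lower vertex that stays put.

*The extension.* Given $x$-coordinates as in (b), translate the layout horizontally so that $v^*=v$, and place $w_j$ at $w_j^*$ for $0<j<h$. The demands of $w_0v$ and $vw_h$ force $w_0$ to lie left of $w_0^*$ and $w_h$ to lie right of $w_h^*$. Hence the faces at $v$ have width at least $1$, and all demands on the top of the smaller band are met. The induction hypothesis places the remaining vertices. ∎

### 3.5 Putting it Together

**Lemma 6.** *Consider a valid triangulated problem with $d\ge7s$ if it is plain, and $d\ge63s$ otherwise. Then $f$ extends to a placement of all vertices in which each boundary path runs in order along its side and every face has width at least $1$.*

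*Proof.* We use induction on $s$. Choose $C$ as in Section 3.3, and let $M$ be the total number of edges in active bands, so that $1\le M\le s$. We treat the three kinds of faces in turn.

*Bands.* For an active side $ab$, use Cartesian coordinates with $a$ at the origin, $b$ on the positive $x$-axis and $P$ above it. Take the heights of its band from Lemma 5. Give each inner vertex $v$ of the top $T$ the coordinate
$$x(v)=\Bigl(\frac13+\frac{\ell(T[a,v])}{6s}\Bigr)\,|ab| ,$$
where $T[a,v]$ is the part of $T$ from $a$ to $v$. Call $\bar v=(x(v),0)$ the *foot* of $v$. A corner is its own foot.

Since $\ell(T)\le2s$, the feet of the inner vertices lie in the middle third of $ab$, and every edge $uv$ of $T$ satisfies
$$x(v)-x(u)\ \ge\ \frac{\ell(uv)}{6s}\,|ab| .\tag{1}$$
As $|ab|\ge d\ge6s$, all demands are met, and Lemma 5 draws the band as required.

For the other faces we need the following fact about feet.

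> **(∗)** Take three vertices of $C$ in counterclockwise order. Suppose that either two of them are the ends of an active top and the third is not on that top, or no two of them are on the same active top. Then their feet have width at least $7s$.

If the problem is not plain, all sides are active, and Lemma 2 gives width at least $d/9\ge7s$. If it is plain, then either all three feet are corners, or one lies on the active side and the other two are corners off that side. The width is then at least $d\ge7s$, by Observation 1(c) in the second case.

*Spanning faces.* Let $uvr$ be a spanning face, with $uv$ on the top of an active side $ab$. By Lemma 4(a) and (∗), we have $\operatorname{wd}(a,b,\bar r)\ge7s$.

Put $z=u-\bar u$. The vertex $r$ lies on the top of another band, so by Lemma 5(a) the point $r-z$ is within $y(r)+y(u)\le s$ of $\bar r$. The point $v-z$ has distance $|y(u)-y(v)|=\ell(uv)-2$ from $\bar v$. We apply Observation 1(a), then 1(b) with inequality (1), then 1(a) again:
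$$\operatorname{wd}(a,b,r-z)\ge6s,\qquad \operatorname{wd}(\bar u,\bar v,r-z)\ge\ell(uv),\qquad \operatorname{wd}(\bar u,v-z,r-z)\ge2 .$$
The last triangle is a translate of $uvr$.

*Pieces.* A piece shares no edge with an active band, so it has $s'\le s-M<s$ edges. Take any three of its boundary vertices in counterclockwise order. By Lemma 4(b), no two are on the same active top. So (∗) applies, and by Lemma 5(a) their distances from their feet add up to at most $M$. By Observation 1(a), their width is at least
$$7s-M\ \ge\ 7s' .$$
Since all these triples are counterclockwise, the boundary vertices of the piece are, in order, the corners of a convex polygon. Its potential resolution is at least $7s'$. The piece is therefore a plain problem, which is automatically valid, and the induction hypothesis places its inner vertices. ∎

**Theorem 1.** *Let $G$ be a plane graph with $n$ vertices, let $P$ be a convex polygon with $k$ corners and potential resolution $d$, and let $f$ map $k$ outer vertices of $G$ to the corners of $P$, forming a valid problem. Then $G$ has a drawing in $P$ that respects $f$ and has resolution $\Omega(d/n)$. If $G$ is triangulated, the resolution is at least $d/(189n)$.*

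*Proof.* Suppose that $G$ is triangulated. Scale $P$ to potential resolution $63s$, apply Lemma 6, and scale back. Every face now has width at least $d/(63s)$, and $s<3n$. Lemma 1 completes this case.

Otherwise, first make $G$ connected by adding edges between different components. Then, in each face with boundary walk $v_1\dots v_m$, insert a new cycle $z_1\dots z_m$ and a new central vertex. Join each $z_j$ to $v_j$, to $v_{j+1}$ (indices modulo $m$) and to the center. The result is simple and triangulated, and has $O(n)$ vertices. It is valid, because no new edge joins two vertices of $B$. Draw it and delete the additions, which cannot decrease the resolution. ∎

We also get a bound for integer coordinates. The corresponding diameter in [3] is $O(D^4n^6)$.

**Corollary 1.** *If, in addition, $P$ has integer corners and diameter $D$, then $G$ has a drawing with integer coordinates that respects $f$ in a scaled copy of $P$ of diameter $O(D^3n)$.*

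*Proof.* We may assume that $G$ is triangulated. Any three corners have a nonzero integer determinant, so $d\ge1/D$. Scaling the drawing of Theorem 1 by a suitable integer of size $O(D^2n)$ therefore gives every face width at least $2D$.

Along each side, consecutive integer points are at most $D$ apart. Move each outer vertex to the nearest integer point of its side, and each inner vertex to the nearest integer point of the plane. As $D\ge\sqrt2$, no vertex moves more than $D/2$. Outer edges had length at least $2D$, so the outer vertices stay in order. All widths stay positive by Observation 1(a), and Lemma 1 applies. ∎

## 4 Application to Drawing Graphs of Genus $g$

Duncan et al. [6] show how to cut a graph on a surface of genus $g$ into a disk bounded by $4g$ chord-free paths. Chambers et al. [3] draw this disk in a regular $4g$-gon, with one path on each side. A regular $4g$-gon of unit diameter has potential resolution $\Theta(1/g^2)$. So for a disk with $n$ vertices, counting the copies made by cutting, Theorem 1 gives resolution $\Omega(1/(g^2n))$ in place of $\Omega(1/(g^2n^3))$.

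## 5 Conclusion and Open Problems

We have derived the theorem of Chambers et al. from one extremal cycle and the shift method. The construction takes polynomial time. Lemma 4 needs only that neither of its two local moves applies to $C$, and each move removes at least one enclosed face, so a suitable cycle is reached from $B$ in $O(n)$ moves.

The bound $\Omega(d/n)$ is optimal for every polygon $P$, by the classical example of nested triangles. Join three corners that have width $d$, nest $j$ disjoint triangles inside the triangle they form, and triangulate, so that $n=k+3j$. In a drawing of resolution $\rho$, the inradius drops by at least $\rho$ from each triangle to the next. The outermost inradius is at most $d/2$, so $\rho\le d/(2j)$.

This answers the question in [3] about the best exponent of $n$, as far as resolution is concerned. We have not determined the best dependence on $D$ in Corollary 1. Nor have we addressed the second question of [3], which asks for matching vertex spacings on sides that are identified in the surface.
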